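\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\link}{\mathsf{link}}
\DeclareMathOperator{\area}{\mathsf{area}}
\DeclareMathOperator{\free}{\mathsf{free}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FP}{\mathrm{FP}}

\begin{document}

\title[Quasiconvexity, Cores and Coherence]{Quasiconvexity, Cores and Coherence in Nonpositive Sectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ act properly and cocompactly on a simply connected angled $2$-complex. If the sectional curvature is negative, we prove that $G$ is hyperbolic and locally quasiconvex, with no $CAT(0)$ hypothesis. For nonpositive sectional curvature, we disprove the cocompact core conjecture of Mart\'inez-Pedroza and Wise with an action of $F_3\times\Z$. We show that $G$ is nevertheless coherent when the angles are nonnegative and $G$ is virtually torsion-free. The main step is that subgroups of type $\FP_2(\Q)$ are finitely presented whenever the complex is conformally nonpositively curved.
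\end{abstract}

\maketitle

\section{Introduction}

Recall that \emph{coherence} of a group means that all its finitely generated subgroups are finitely presented. A hyperbolic group is \emph{locally quasiconvex} when all these subgroups are quasiconvex, which is a stronger property.

Wise introduced sectional curvature of $2$-complexes as a local test for both properties \cite{Wi04}, and Mart\'inez-Pedroza and Wise extended the test from free actions to proper ones \cite{MW}. They proved that negative sectional curvature gives coherence, and that it gives local quasiconvexity if the angles come from a $CAT(0)$ metric with convex cells. Since then, Louder and Wilton have proved coherence for complexes with uniform negative immersions \cite{LW}. Jaikin-Zapirain and Linton have shown that if a $2$-complex has nonpositive immersions, then the finitely generated subgroups of its fundamental group are of type $\FP_2(\Z)$ \cite{JL}. Whether they are finitely presented is an open conjecture of Wise \cite[Conj.~1.10]{Wi22}. Coherence of two-dimensional virtually RFRS groups is characterized in \cite{FLS}.

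This paper removes the metric hypothesis in negative curvature, and examines which conclusions survive at curvature zero.

\begin{defn}[Sectional curvature]
A $2$-complex is \emph{angled} if each corner $c$ of each $2$-cell carries a real number $\measuredangle(c)$. Corners at a $0$-cell $v$ are edges of $\link(v)$. For a finite subgraph $\Delta$ of a link, and for a $2$-cell $f$, put
\[
\kappa(\Delta)=2\pi-\pi\chi(\Delta)-\sum_{c\subset\Delta}\measuredangle(c),\qquad
\kappa(f)=\sum_{c\subset f}\measuredangle(c)-\pi(|\partial f|-2).
\]
Call $\Delta$ a \emph{regular section} if it is connected, has an edge, and has no vertex of valence one. The complex has \emph{nonpositive} (respectively \emph{negative}) \emph{sectional curvature} if $\kappa(f)\le0$ for all $2$-cells, and $\kappa(\Delta)\le 0$ (respectively $\kappa(\Delta)<0$) for all regular sections. In an \emph{angled $G$-complex}, $G$ acts without inversions and preserves the angles.
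\end{defn}

\begin{thm}[Local quasiconvexity]\label{thm:lqc}
Let $X$ be a simply connected, proper and cocompact angled $G$-complex with negative sectional curvature. Then $G$ is hyperbolic and locally quasiconvex.
\end{thm}

The angles here are arbitrary real numbers. Thus the hypotheses of the coherence criterion \cite[Cor.~1.4]{MW} already imply the conclusion of the local quasiconvexity criterion \cite[Cor.~1.7]{MW}. The same conclusion is expected more generally for negative immersions \cite{AW}.

The proof goes as follows. For finitely generated $H$, the core theorem of \cite{MW} and the Gauss--Bonnet formula give a linear isoperimetric inequality modulo $H$. We apply it to successive layers of a chain filling the loop formed by a path $\ell$ and a path near an $H$-orbit. The number of orbits of cells decays exponentially with the distance from $\ell$. This gives quasiconvexity up to a logarithmic error, which is then removed.

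It was conjectured in \cite[Conj.~1.5]{MW} that the core theorem holds in nonpositive sectional curvature: every connected $H$-cocompact subcomplex should lie in a simply connected one. This is false.

\begin{thm}[Failure of cocompact cores]\label{thm:example}
The group $G=F_3\times\Z$ acts freely and cocompactly on a contractible angled complex $X$ with nonpositive sectional curvature and angles in $\{0,\pi/2\}$, with the following property. There are a subgroup $H\cong F_3$ and a connected $H$-cocompact subgraph of $X$ that lies in no simply connected $H$-cocompact subcomplex.
\end{thm}

A covering space with no compact core, without a curvature hypothesis, was found by Wise \cite{Wi02}. Our complex is a tree bundle over a line, in which the tree oscillates between bases of $F_3$. Each oscillation forces a core to grow.

The conjecture would have implied coherence. We reach coherence by another route, which uses only the following weaker condition.

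\begin{defn}[Conformal nonpositive curvature]
An angled complex is \emph{conformally nonpositively curved} if all angles are nonnegative, $\kappa(f)\le0$ for all $2$-cells, and each embedded cycle in each link has total angle at least $2\pi$.
\end{defn}

This holds for piecewise Euclidean $CAT(0)$ $2$-complexes. It also holds whenever the angles are nonnegative and the sectional curvature is nonpositive.

\begin{thm}[Finite presentation]\label{thm:fp}
Let $X$ be a simply connected, proper and cocompact angled $G$-complex that is conformally nonpositively curved. Every subgroup of $G$ of type $\FP_2(\Q)$ is finitely presented.
\end{thm}

Results of this kind were proved by Gersten for two-dimensional hyperbolic groups \cite{Ge}, by Beeker and Lazarovich for $CAT(0)$ square complexes \cite[Cor.~3.6]{BL}, and by Jaikin-Zapirain and Linton for graphs of coherent groups \cite[Thm.~1.3]{JL}. Our proof first exhausts $X$ by finite collapsible subcomplexes. It follows that subcomplexes of $X$ have residually torsion-free nilpotent fundamental groups, and from this that an $\FP_2(\Q)$ subgroup is a retract of a finitely presented group.

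A $2$-complex has \emph{nonpositive immersions} if each compact connected complex $Y$ immersed in it has $\chi(Y)\le0$ or $\pi_1Y=1$. Wise's conjecture now follows for the complexes above.

\begin{cor}\label{cor:npi}
A compact connected conformally nonpositively curved $2$-complex with nonpositive immersions has coherent fundamental group.
\end{cor}
\begin{proof}
Finitely generated subgroups are of type $\FP_2(\Z)$ by \cite[Thm.~1.2]{JL}. Apply Theorem~\ref{thm:fp} to the universal cover.
\end{proof}

Say that $G$ has a \emph{rank gap} if the von Neumann ranks of the nonzero elements of $\Q G$ are bounded away from $0$. The strong Atiyah conjecture predicts this whenever the finite subgroups of $G$ have bounded order.

\begin{thm}[Coherence in curvature zero]\label{thm:coherent}
Let $X$ be a simply connected, proper and cocompact angled $G$-complex with nonnegative angles and nonpositive sectional curvature. If $G$ is virtually torsion-free, or if $G$ has a rank gap, then $G$ is coherent.
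\end{thm}

We have not been able to allow negative angles in Theorem~\ref{thm:coherent}, or to treat arbitrary groups with torsion. Neither restriction is present in Theorem~\ref{thm:lqc}, and Theorem~\ref{thm:fp} allows arbitrary torsion.

\subsection*{Outline of the paper.} Section~\ref{sec:prelim} fixes conventions and recalls results from \cite{MW}. Theorem~\ref{thm:lqc} is proved in Section~\ref{sec:qc} and Theorem~\ref{thm:example} in Section~\ref{sec:example}. Section~\ref{sec:finite} constructs the exhaustion, and Section~\ref{sec:coherence} deduces Theorems~\ref{thm:fp} and~\ref{thm:coherent}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complexes and collapses}
Complexes are combinatorial and $2$-dimensional, and boundary cycles of $2$-cells are immersed. The stabilizer of a cell fixes it pointwise. Proper cocompact complexes are locally finite. Distances are measured in the $1$-skeleton. If $X$ is connected and $H$ is finitely generated, every $H$-cocompact subcomplex of $X$ lies in a connected one.

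\begin{defn}[Sides and free edges]
A \emph{side} at an edge $e$ is an occurrence of $e$ in the boundary cycle of a $2$-cell. The \emph{degree} of $e$ in a subcomplex $S$ is the number of its sides belonging to $2$-cells of $S$. The edge is \emph{free} in $S$ if this degree is one.
\end{defn}

The vertices of valence one in links are the ends of free edges. If $e$ is a free edge of an $H$-complex, lying on the $2$-cell $f$, then $H_e=H_f$ and $f$ contains no other translate of $e$. So the orbits of $e$ and $f$ can be removed by an equivariant deformation retraction. The same holds for a $0$-cell whose link is a single vertex, together with its edge. We call these moves \emph{collapses}, and call a finite complex \emph{collapsible} if they reduce it to a point. In a collapsible complex, any subcomplex containing a $2$-cell has a free edge, as one sees from the first of its $2$-cells to be removed.

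\subsection{The Gauss--Bonnet formula}
For a proper cocompact $H$-complex $Y$, let $\chi(H,Y)=\sum(-1)^{\dim\sigma}|H_\sigma|^{-1}$, summed over orbits of cells. Collapses preserve this number, and it equals the alternating sum of the $\ell^2$-Betti numbers $b_p^{(2)}(H,Y)$. If $Y$ is contractible it depends only on $H$ \cite[Thms.~6.54 and 6.80]{Lu}. If $Y$ is angled, then by \cite[Thm.~4.2]{MW},
\begin{equation}\label{eq:gb}
2\pi\chi(H,Y)=\sum_{v}\frac{\kappa(\link(v))}{|H_v|}+\sum_f\frac{\kappa(f)}{|H_f|},
\end{equation}
where $v$ and $f$ range over orbit representatives of $0$-cells and $2$-cells.

\begin{lem}[Signs]\label{lem:signs}
Suppose all regular sections have $\kappa\le-\alpha\le0$. Let $\Delta$ be a finite subgraph of a link that is nonempty, is not a single vertex, and has no vertex of valence one. Then $\kappa(\Delta)\le0$, and $\kappa(\Delta)\le-\alpha$ if $\Delta$ has an edge.
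\end{lem}
\begin{proof}
Each component is a regular section or a single vertex, and a single vertex has $\kappa=\pi$. Since $\kappa(\Delta'\sqcup\Delta'')=\kappa(\Delta')+\kappa(\Delta'')-2\pi$, each component after the first lowers $\kappa$ by at least $\pi$.
\end{proof}

The next lemma is due to Wise for trivial $H$ \cite{Wi04}. Note that its curvature hypothesis pulls back under immersions.

\begin{lem}[Nonpositive immersions]\label{lem:npi}
Let $Y$ be a connected, proper and cocompact angled $H$-complex with nonpositive sectional curvature. Then $\chi(H,Y)\le0$ or $Y$ collapses to a point. In particular $\chi(H,Y)\le1$.
\end{lem}
\begin{proof}
Collapse as far as possible. Unless a point remains, Lemma~\ref{lem:signs} applies to every link, so every term of \eqref{eq:gb} is nonpositive.
\end{proof}

\begin{thm}[Core theorem {\cite[Thm.~1.3]{MW}}]\label{thm:core}
Let $X$ be as in Theorem~\ref{thm:lqc} and let $H\le G$. Every connected $H$-cocompact subcomplex of $X$ lies in a simply connected $H$-cocompact subcomplex.
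\end{thm}

\section{Quasiconvexity in Negative Curvature}\label{sec:qc}

In this section $X$ is as in Theorem~\ref{thm:lqc}, and $H\le G$ is finitely generated. By cocompactness there is $\alpha>0$ such that all regular sections have $\kappa\le-\alpha$. Let $L$ bound the perimeters of the $2$-cells.

Apply Theorem~\ref{thm:core} to the trivial group. Each finite subcomplex lies in a finite simply connected one, which has $\chi\ge1$ and so is collapsible by Lemma~\ref{lem:npi}. Hence $X$ is contractible, and every finite subcomplex containing a $2$-cell has a free edge.

\subsection{An isoperimetric inequality modulo $H$}
For an $H$-cocompact subcomplex $S$, let $\area(S)$ and $\free(S)$ be the numbers of $H$-orbits of $2$-cells and of free edges of $S$.

\begin{lem}[Area is bounded by free edges]\label{lem:iso}
There is $C=C(X,H)\geq 1$ such that $\area(S)\le C(1+\free(S))$ for every $H$-cocompact union $S$ of closed $2$-cells.
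\end{lem}
\begin{proof}
Assume $S$ is nonempty. By Theorem~\ref{thm:core}, $S$ lies in a simply connected $H$-cocompact subcomplex $Z$. Since $H_2(Z)\subseteq H_2(X)=0$, the complex $Z$ is contractible. Collapse $Z$ as long as it has a free edge outside $S$, or a $0$-cell whose link is a single vertex. These collapses remove no cell of $S$. Afterwards each free edge of $Z$ is a free edge of $S$.

Let $\beta\ge0$ bound $\kappa$ on all subgraphs of links of $X$, and let $M$ bound the orders of stabilizers. At most $2\free(S)$ orbits of $0$-cells of $Z$ are endpoints of free edges, and each contributes at most $\beta$ to \eqref{eq:gb}. By Lemma~\ref{lem:signs}, every other orbit contributes at most $0$, and at most $-\alpha/M$ if it lies in $S$. If $S$ has $\nu$ orbits of $0$-cells, then
\[
2\pi\chi(H,Z)\le 2\beta\free(S)-\frac{\alpha}{M}\bigl(\nu-2\free(S)\bigr).
\]
The left side depends only on $H$. So $\nu$ is at most a constant times $1+\free(S)$. Finally, $\area(S)$ is at most $\nu$ times the largest number of corners at a $0$-cell of $X$.
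\end{proof}

\subsection{Fillings}
In the rest of this section, chains are finite and have coefficients in $\Z/2$. An edge path is also regarded as a $1$-chain.

\begin{lem}[Fillings are logarithmically close]\label{lem:fill}
Let $\Gamma\subseteq X$ be an $H$-cocompact subgraph, possibly empty. There are an $H$-cocompact subcomplex $\Gamma^+\supseteq\Gamma$ and a constant $A$ with the following property. Let $\ell$ be an edge path of length $n\ge2$, and let $c$ be a $2$-chain with $\partial c$ supported in $\Gamma\cup\ell$. Then each $2$-cell of $c$ lies in $\Gamma^+$ or has all its vertices within $A\log n$ of $\ell$. If $H$ is trivial and $\Gamma$ is empty, then $\Gamma^+$ is empty.
\end{lem}
\begin{proof}
Let $\mathcal S$ be the family of $H$-cocompact unions of closed $2$-cells whose free edges all lie in $\Gamma$. It is closed under finite unions, and its members have bounded area by Lemma~\ref{lem:iso}. So it has a largest member. Let $\Gamma^+$ be the union of this member with $\Gamma$. The last assertion holds because nonempty finite unions of $2$-cells have free edges.

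For a $2$-cell $\sigma$, let $d(\sigma)$ be the least distance from a vertex of $\sigma$ to $\ell$. For $k\ge0$, let $S_k$ be the union of the $H$-translates of the closed cells $\sigma$ of $c$ with $d(\sigma)\ge kL$. Put $s_k=\area(S_k)$, and let $g$ be the number of orbits of edges of $\Gamma$.

An edge outside $\Gamma\cup\ell$ has an even number of sides in $c$. Thus $\free(S_0)\le g+n$. Now let $e\not\subset\Gamma$ be an edge of a cell $\sigma$ of $c$ with $d(\sigma)\ge(k+1)L$. Then $e$ is not in $\ell$, so it has a second side in a cell $\sigma'$ of $c$, and $d(\sigma')\ge kL$. Hence $e$ is not free in $S_k$. It follows that
\begin{equation}\label{eq:layer}
\text{each free edge of $S_k$ lies in $\Gamma$ or on a $2$-cell of $S_k$ that is not in $S_{k+1}$.}
\end{equation}
In particular $\free(S_k)\le g+L(s_k-s_{k+1})$. Fix an integer $B\ge C(2+g+L)$. Lemma~\ref{lem:iso} gives
\[
s_0\le Bn,\qquad s_k\le B(1+s_k-s_{k+1}).
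\]
Thus $s_{k+1}\le(1-1/B)s_k+1$, and so $s_k\le Bn\exp(-k/B)+B$. For $k_0=\lceil B\log(Bn)\rceil$ we get $s_{k_0}\le B+1$. The $s_k$ are nonincreasing nonnegative integers, so $s_k=s_{k+1}$ for some $k\le k_0+B+1$. For this $k$, \eqref{eq:layer} shows that $S_k\in\mathcal S$. Every cell of $c$ outside $\Gamma^+$ therefore lies within $(k+1)L$ of $\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lqc}}
We use two elementary facts. First, a $1$-chain with boundary $p+q$, where $p\ne q$, contains an edge path from $p$ to $q$. Second, suppose an edge path has the same endpoints as a concatenation $\ell_-\ell_+$ and stays within $r$ of it. Then one of its vertices is within $r+1$ of both $\ell_-$ and $\ell_+$.

\begin{lem}[Hyperbolicity]
The $1$-skeleton of $X$ is hyperbolic.
\end{lem}
\begin{proof}
Let $\lambda$ be a geodesic between distinct vertices, and let $P$ be an edge path of length $m$ with the same endpoints. Write $\lambda+P=\partial c$. Apply Lemma~\ref{lem:fill} with $H$ trivial, $\Gamma$ empty and $\ell=\lambda P^{-1}$. All cells of $c$ lie within $r=A\log(2m)$ of $\lambda\cup P$. Write $c=c'+c''$, where $c'$ consists of the cells having a vertex within $r$ of $\lambda$. The chain
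\[\lambda+\partial c'=P+\partial c''\]
contains a path joining the endpoints of $\lambda$, which stays within $r+L$ of $\lambda$ and within $r$ of $P$.

Let $x$ be a vertex of $\lambda$. Some vertex of this path is within $r+L+1$ of both halves into which $x$ divides $\lambda$, and hence within $3(r+L+1)$ of $x$. Thus $d(x,P)\le4(A\log(2m)+L+1)$.

Let $\mathcal G(t)$ be the infimal length of a path that avoids the $t$-ball about some point of a geodesic joining its endpoints. Passing to vertices costs only bounded errors, so we have shown that $\mathcal G(t)$ grows at least exponentially. By a theorem of Bonk \cite{Bo}, a geodesic space is hyperbolic as soon as $\mathcal G(t)/t\to\infty$.
\end{proof}

The next argument removes a logarithm in the manner of the usual proof of the Morse lemma \cite[III.H.1.7]{BH}.

\begin{lem}[Quasiconvexity]
Every nonempty connected $H$-cocompact subgraph $\Gamma$ is quasiconvex in the $1$-skeleton of $X$.
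\end{lem}
\begin{proof}
Take $\Gamma^+$ and $A$ from Lemma~\ref{lem:fill}, and choose $D$ so that $\Gamma^+$ lies within $D$ of $\Gamma$. Let $\lambda$ be a geodesic between vertices of $\Gamma$. Let $x$ be a vertex of $\lambda$ at maximal distance $R$ from $\Gamma$, and assume $R\ge1$. Let $x_-$ and $x_+$ be the vertices of $\lambda$ at distance $3R$ on either side of $x$, using an endpoint of $\lambda$ instead if it is closer. Join $x_\pm$ to $\Gamma$ by a shortest path $a_\pm$. Then $|a_\pm|\le R$, and $a_\pm$ is trivial unless $d(x,x_\pm)=3R$. Put
\[\ell_-=a_-^{-1}[x_-,x],\qquad \ell_+=[x,x_+]a_+,\qquad \ell=\ell_-\ell_+,\qquad r=A\log(8R).\]
The length of $\ell$ is between $2$ and $8R$.

Let $\gamma$ be a path in $\Gamma$ with the same endpoints as $\ell$, and write $\ell+\gamma=\partial c$. By Lemma~\ref{lem:fill}, $c=c'+c''$ with $c'$ within $r$ of $\ell$ and $c''$ in $\Gamma^+$. Since $\ell+\partial c'=\gamma+\partial c''$, the endpoints of $\ell$ are joined by a path in $\Gamma^+$ that stays within $r$ of $\ell$. So there are vertices $z\in\Gamma^+$ and $u_\pm\in\ell_\pm$ with $d(z,u_\pm)\le r+1$.

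If $u_-$ or $u_+$ lies on a nontrivial path $a_\pm$, then $2R\le d(u_-,u_+)\le2r+2$. Otherwise $x$ lies between $u_-$ and $u_+$ on $\lambda$, so $d(x,z)\le3r+3$. In both cases
\[R\le3A\log(8R)+3+D,\]
which bounds $R$ independently of $\lambda$.
\end{proof}

The group $G$ acts properly and cocompactly on the $1$-skeleton, and each finitely generated subgroup preserves a nonempty connected cocompact subgraph. Theorem~\ref{thm:lqc} follows from the two lemmas.

\section{Failure of Cocompact Cores}\label{sec:example}

This section proves Theorem~\ref{thm:example}.

\subsection{The complex}
Let $F$ be free on $a,b,c$. Define bases $B_i$ of $F$, periodic in $i\in\Z$ with period $12$, by $B_0=B_6=\{a,b,c\}$ and
\begin{align*}
B_1=B_5&=\{a,ba,c\},& B_2=B_4&=\{a,bac,c\},& B_3&=\{a,baca^{-1},c\},\\
B_7=B_{11}&=\{a,b,ca\},& B_8=B_{10}&=\{a,b,cab\},& B_9&=\{a,b,caba^{-1}\}.
\end{align*}
For each $i$ we can write $B_i=\{x,y^{\pm1},z\}$ and $B_{i+1}=\{xy,y^{\pm1},z\}$.

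The $0$-cells of $X$ are the pairs $(g,i)\in F\times\Z$. The \emph{horizontal} edges form a copy $T_i$ of the Cayley tree of $(F,B_i)$ on $F\times\{i\}$. For each $(g,i)$, with $x,y,z$ as above, add a \emph{vertical} edge from $(g,i)$ to $(g,i+1)$ and a \emph{diagonal} edge from $(g,i)$ to $(gy,i+1)$. Then add two squares and two triangles, with vertices
\begin{gather*}
(g,i),(gz,i),(gz,i+1),(g,i+1);\qquad (g,i),(gx,i),(gxy,i+1),(g,i+1);\\
(g,i),(gy,i),(gy,i+1);\qquad (g,i),(g,i+1),(gy,i+1).
\end{gather*}
A corner involving a horizontal edge has angle $\pi/2$. The remaining corners, one in each triangle, have angle $0$. Every $2$-cell then has curvature $0$. The group $G=F\times\langle t\rangle$ acts freely and cocompactly, with $F$ acting by left multiplication and $t(g,i)=(g,i+12)$.

\begin{lem}
$X$ is contractible and has nonpositive sectional curvature.
\end{lem}
\begin{proof}
In the slab between levels $i$ and $i+1$, every horizontal edge is free. The slab collapses to $T_i$ by removing the edges of $T_{i+1}$, then the diagonal edges, and then the vertical edges. It collapses to $T_{i+1}$ in the same way. So $X$ is contractible.

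Each link has two upper vertices, given by the vertical and diagonal edges going up, and these are joined by an edge of angle $0$. It likewise has two lower vertices joined by an edge of angle $0$. The rest of the link consists of six arcs of angle $\pi$, each passing through a horizontal vertex and joining an upper vertex to a lower one. A regular section $\Delta$ contains a cycle, so it has $p\ge1$ upper and $q\ge1$ lower vertices. It has $m\le(p-1)+(q-1)$ edges of angle $0$. Adding an arc of angle $\pi$ does not change $\kappa$, so $\kappa(\Delta)=\pi(2-p-q+m)\le0$.
\end{proof}

\subsection{The subgroup}
Define $\phi\colon F\to\Z$ by $\phi(a)=1$ and $\phi(b)=\phi(c)=0$. Its kernel $N$ is generated by the elements $b_j=a^jba^{-j}$ and $c_j=a^jca^{-j}$. Let $\tau=at$ and
\[H=\langle b,c,\tau\rangle=N\rtimes\langle\tau\rangle\cong F_3.\]
The function $12\phi(g)-i$ on the $0$-cells $(g,i)$ is $H$-invariant. It is therefore bounded on each $H$-cocompact subcomplex.

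Put $o_i=(1,i)$ for $0\le i<12$, and $o_{i+12}=\tau o_i$ for all $i$. Let $Y$ be the union of the $H$-translates of the following paths:
\begin{enumerate}
\item the vertical path from $o_0$ to $(1,12)$, followed by the $a$-edge to $o_{12}=(a,12)$;
\item the geodesics in $T_0$ from $o_0$ to $bo_0$, to $co_0$ and to $b_1o_0$.
\end{enumerate}
The graph $Y$ is $H$-cocompact. It is connected because $b,c,\tau$ generate $H$.

\subsection{Proof of Theorem~\ref{thm:example}}
Let $Z\supseteq Y$ be a simply connected $H$-invariant subcomplex. We show that $Z$ is not $H$-cocompact.

Let $\Lambda_i$ be the set of $n\in N$ such that $o_i$ and $no_i$ are joined by a path in $Z\cap T_i$. Define $\Lambda_i^-$ and $\Lambda_i^+$ in the same way, using the parts of $Z$ at levels $\le i$ and $\ge i$. Since $H_1(Z)=0$, the Mayer--Vietoris sequence gives $\Lambda_i=\Lambda_i^-\cap\Lambda_i^+$. The vertices $o_i$ and $o_{i+1}$ are joined in $Y$ between levels $i$ and $i+1$, and so are their $N$-translates. Together with $\tau$-invariance, this gives
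\[\Lambda_i^-\subseteq\Lambda_{i+1}^-,\qquad \Lambda_{i+1}^+\subseteq\Lambda_i^+,\qquad \Lambda_{i+12}=a\Lambda_ia^{-1}.\]

\begin{lem}[Persistence]\label{lem:persist}
Let $j\ge1$ and $0\le i\le i'\le12$. If $b_j\in\Lambda_i$ then $b_j\in\Lambda_{i'}$, and the same holds for $c_j$.
\end{lem}
\begin{proof}
Since $b\in\Lambda_0$, we have $b_j\in\Lambda_{12j}\subseteq\Lambda_{i'}^+$. Also $b_j\in\Lambda_i\subseteq\Lambda^-_{i'}$. The argument for $c_j$ is identical.
\end{proof}

\begin{lem}[Growth]\label{lem:growth}
Let $j\ge1$. If $b_j\in\Lambda_3$ then $c_{j+1}\in\Lambda_3$. If $c_j\in\Lambda_9$ then $b_{j+1}\in\Lambda_9$.
\end{lem}
\begin{proof}
Put $b'=baca^{-1}$. The reduced word for $b_j$ in the basis $B_3$ is $a^jb'ac^{-1}a^{-j-1}$. If $b_j\in\Lambda_3$, then $Z$ contains the geodesic of $T_3$ that spells this word from $o_3$. It includes $a$-edges whose initial vertices have $\phi$-values $0,\dots,j$, and a $c$-edge at $\phi$-value $j+1$. The group $N$ is transitive on the edges of $T_3$ with a given label and initial $\phi$-value. Hence $Z$ contains the path spelling $a^{j+1}ca^{-j-1}$ from $o_3$. The second statement follows by exchanging $b$ and $c$.
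\end{proof}

For $j\ge1$, the two lemmas give the implications
\begin{multline*}
b_j\in\Lambda_0\ \Rightarrow\ b_j\in\Lambda_3\ \Rightarrow\ c_{j+1}\in\Lambda_3\ \Rightarrow\ c_{j+1}\in\Lambda_9\\
\Rightarrow\ b_{j+2}\in\Lambda_9\ \Rightarrow\ b_{j+2}\in\Lambda_{12}\ \Rightarrow\ b_{j+1}\in\Lambda_0.
\end{multline*}
Since $b_1\in\Lambda_0$, we get $b_j\in\Lambda_0$ for all $j\ge1$. Thus $Z$ contains every vertex $(a^j,0)$ with $j\ge1$, and $12\phi(g)-i$ is unbounded on $Z$. This proves Theorem~\ref{thm:example}.

\section{Finite Cores}\label{sec:finite}

In this section $X$ is as in Theorem~\ref{thm:fp}.

\begin{thm}[Collapsible exhaustion]\label{thm:exhaust}
Every finite subcomplex of $X$ lies in a finite collapsible subcomplex.
\end{thm}

The angles need not come from a metric, so no convex balls are available. Instead we use straight lines in $X$, as did Wise \cite{Wi04} and Drakengren \cite{Dr}; the latter showed that finite simply connected complexes of this kind with positive angles are collapsible. The additional idea here is to let the lines branch, and to bound the number of branches that reach a given edge.

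\subsection{Turning}

\begin{lem}[Total turning]\label{lem:turn}
Let $\gamma$ be an embedded closed edge path in a simply connected conformally nonpositively curved complex. For a vertex $v$ of $\gamma$, let $\delta(v)$ be the angular distance in $\link(v)$ between the two directions of $\gamma$. Then $\sum_v(\pi-\delta(v))\ge2\pi$.
\end{lem}
\begin{proof}
Take a reduced disc diagram for $\gamma$, and pull back the angles. It is homeomorphic to a disc because $\gamma$ is embedded. The link of an interior vertex maps to an immersed closed path, which contains an embedded cycle, so its angle is at least $2\pi$. The angle at a boundary vertex $v$ is at least $\delta(v)$. Now apply \eqref{eq:gb} to the diagram.
\end{proof}

Increasing the angles equivariantly, we may assume that each $2$-cell has curvature $0$. The requirements on the numbers $\measuredangle(c)/\pi$ then form a finite system of linear equations and weak inequalities with integer coefficients, which has a rational solution. So we may also assume that all angles lie in $\frac{\pi}{q}\Z$ for some integer $q\ge1$. Let $\Theta$ be the set of odd multiples of $\pi/2q$ in $(0,\pi)$. It has $q$ elements and is preserved by $\theta\mapsto\pi-\theta$. Orient each edge of $X$.

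\subsection{Branching rays}

\begin{defn}[Branching ray]
A \emph{branching ray} is a finite rooted tree $T$ embedded in $X$, together with nonnegative angles on the subdivision $X_T$ of $X$ along $T$, as follows. The vertices of $T$ lie in the interiors of edges of $X$. Its edges, called \emph{chords}, cross $2$-cells of $X$ and are directed away from the root. We require:
\begin{enumerate}
\item The $2$-cells of $X_T$ have curvature $0$, and the corners of $X$ keep their angles.
\item For each vertex $x$ of $T$, lying in an edge $e$, there is $a(x)\in\Theta$ such that each side at $e$ is of one of three types at $x$. Either it has no chord, and its angle is $\pi$; or it has one outgoing chord, making angles $a(x)$ and $\pi-a(x)$ with the positive and negative directions of $e$; or it has one incoming chord, making angles $\pi-a(x)$ and $a(x)$ with these directions.
\end{enumerate}
\end{defn}

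An interior point of an edge, with any value in $\Theta$, is a branching ray. In general, the link of a vertex $x$ of $T$ consists of two poles joined by arcs of angle $\pi$. So $X_T$ is conformally nonpositively curved. In this link:
\begin{itemize}
\item the incoming chord is at distance $\pi$ from each outgoing chord;
\item two outgoing chords are at distance $\min\{2a(x),2\pi-2a(x)\}\ge\pi/q$.
\end{itemize}

\begin{lem}[Extension]\label{lem:extend}
Let $x$ be a vertex of a branching ray $T$, and let $s$ be a side with no chord at $x$. Then $T$ extends to a branching ray with one more chord, leaving $x$ through $s$.
\end{lem}
\begin{proof}
Let $R$ be the $2$-cell of $X_T$ containing the corner of $s$ at $x$. Traverse $\partial R$ from $x$, starting in the positive direction of the edge containing $x$. Let $v_1,\dots,v_m$ be the corners met, where $v_m$ is the one at $x$. Put $\tau_j=\sum_{i\le j}(\pi-\measuredangle(v_i))$. Then $\tau_0=0$ and $\tau_{m-1}=\tau_m=2\pi$, and each increment is at most $\pi$. Let $j$ be the first index with $\tau_j>a(x)$. Then $j<m$ and
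\[\beta:=\tau_j-a(x)\in(0,\pi].\]
Draw an arc in $R$ from $x$ to an interior point $y$ of the edge of $X_T$ between $v_j$ and $v_{j+1}$. In the piece of $R$ containing $v_1,\dots,v_j$, assign the angles $a(x)$ at $x$ and $\beta$ at $y$. In the other piece assign the supplementary angles. Give every other corner at $y$ the angle $\pi$. Both pieces have curvature $0$, and the new subdivision is conformally nonpositively curved.

Suppose that $y$ lies on a chord of $T$. The new arc then closes up an embedded cycle, made of two directed paths from some point to $y$. Along this cycle $\delta=\pi$, except at $y$ and at most one vertex of $T$, where $\delta\ge\pi/q$. The total turning is less than $2\pi$, contradicting Lemma~\ref{lem:turn}.

So $y$ lies in an edge of $X$. Among $v_1,\dots,v_j$, the corners at ends of chords occur in pairs, one pair for each chord traversed, and their angles lie in $\Theta$. All the other angles lie in $\frac\pi q\Z$. Hence $\tau_j\in\frac\pi q\Z$, and so $\beta\in\Theta$. Condition (2) holds at $y$ with $a(y)$ equal to $\beta$ or $\pi-\beta$.
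\end{proof}

\begin{lem}[Bounded return]\label{lem:return}
A branching ray has at most $q$ vertices in each edge $e$ of $X$.
\end{lem}
\begin{proof}
Let $x,y$ be consecutive vertices of $T$ along $e$, with $y$ on the positive side of $x$. The segment of $e$ between them and the path in $T$ between them form an embedded cycle.

If one of $x,y$ is an ancestor of the other, then $\delta>0$ at $x$ and $y$, and $\delta=\pi$ elsewhere. This contradicts Lemma~\ref{lem:turn}. So the path in $T$ uses the incoming chords at $x$ and $y$, and passes through their last common ancestor $z$. We have $\delta(x)=\pi-a(x)$, $\delta(y)=a(y)$ and $\delta(z)\ge\pi/q$, with $\delta=\pi$ elsewhere. Lemma~\ref{lem:turn} gives $a(x)-a(y)\ge\pi/q$. Thus $a$ is strictly decreasing along $e$, and it takes at most $q$ values.
\end{proof}

\begin{cor}\label{cor:free}
Every finite subcomplex of $X$ collapses to a graph, and $H_2(X;\Q)=0$.
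\end{cor}
\begin{proof}
In a finite subcomplex with a $2$-cell and no free edge, Lemma~\ref{lem:extend} would prolong a ray indefinitely, contradicting Lemma~\ref{lem:return}. For the second claim, note that the support of a $2$-cycle has no free edge.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exhaust}}
Let $Y$ be a finite connected subcomplex, with $E\ge1$ edges. Put $Y_0=Y$. Let $Y_{k+1}$ be the union of $Y_k$ with the closed supports of all rational $2$-chains whose boundary lies in $Y_k$. By Corollary~\ref{cor:free} these chains form a finite-dimensional space, and each component of a support meets $Y_k$. So each $Y_k$ is finite and connected. The union $Z=\bigcup_kY_k$ satisfies $H_1(Z;\Q)=0$. An edge of $Y_{k+1}$ that is not in $Y_k$ lies in the support of a chain but not in its boundary. By induction,
\begin{equation}\label{eq:deg}
\text{each edge of $Y_k$ that is not in $Y$ has degree at least $2$ in $Y_k$.}
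\end{equation}

It suffices to show that $Z$ is finite. For then $Z$ collapses to a graph, which must be a tree.

Partition the $2$-cells of $Z$ into \emph{regions}, using the equivalence relation generated by sharing an edge that is not in $Y$ and has degree exactly $2$ in $Z$. By \eqref{eq:deg}, a region with a $2$-cell in $Y_k$ lies entirely in $Y_k$. So each region is finite.

Suppose a branching ray has just been extended by a chord in a $2$-cell of $Y_k$. By \eqref{eq:deg} and Lemma~\ref{lem:extend}, we can keep prolonging this branch inside $Y_k$ until it ends on an edge of $Y$. This takes finitely many steps, by Lemma~\ref{lem:return}.

Now let $\sigma$ be any $2$-cell of $Z$. Start a ray with a chord in $\sigma$, and prolong it in this way. We obtain a path with vertices $x_0,\dots,x_m$, where $x_m\in Y$ and $x_1,\dots,x_{m-1}\notin Y$. At each $x_i$ with $0<i<m$ that lies in an edge of degree at least $3$ in $Z$, start a new branch through a third side in $Z$, and prolong it until it reaches $Y$. The branches end at distinct vertices, and a branching ray has at most $qE$ vertices in $Y$. So there are fewer than $qE$ such indices $i$.

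The original path can change region only at these indices. Hence $\sigma$ is joined to an edge of $Y$ by a chain of at most $qE$ regions, in which consecutive regions share an edge. Since regions are finite and $X$ is locally finite, there are only finitely many possibilities for $\sigma$. Thus $Z$ is finite. \qed

\section{Coherence}\label{sec:coherence}

We continue to assume that $X$ is as in Theorem~\ref{thm:fp}. It is contractible by Theorem~\ref{thm:exhaust}.

\subsection{Fundamental groups of subcomplexes}
The next lemma is in the spirit of Stallings' theorem on homology and lower central series \cite{St}. We write $\gamma_k$ for the terms of the lower central series.

\begin{lem}[Residual nilpotence]\label{lem:nil}
Let $W$ be a connected subcomplex of $X$. Then $\pi_1W$ is residually torsion-free nilpotent. In particular, if $H_1(K;\Q)=0$, then every homomorphism $K\to\pi_1W$ is trivial.
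\end{lem}
\begin{proof}
Adding the rest of the $1$-skeleton replaces $\pi_1W$ by a free product of $\pi_1 W$ with a free group. So we may assume that $W$ contains the $1$-skeleton. By Theorem~\ref{thm:exhaust}, $X$ is an increasing union of finite collapsible subcomplexes $Z_i$. Each $W_i=W\cap Z_i$ is connected and collapses to a graph. Thus $\pi_1W$ is the direct limit of the free groups $\Phi_i=\pi_1W_i$.

The group $H_1(W_i)\cong H_2(Z_i,W_i)$ is free abelian on the $2$-cells of $Z_i$ that are not in $W$. So $H_1(\Phi_i)\to H_1(\Phi_{i+1})$ is split injective. A free group $\Phi$ is residually nilpotent, and $\bigoplus_k\gamma_k\Phi/\gamma_{k+1}\Phi$ is the free Lie ring on $H_1(\Phi)$, which is torsion-free \cite[Ch.~5]{MKS}. It follows that for every $k$ the maps $\Phi_i/\gamma_k\Phi_i\to\Phi_{i+1}/\gamma_k\Phi_{i+1}$ are injections of torsion-free nilpotent groups. Their direct limit is $\pi_1W/\gamma_k\pi_1W$. This group is therefore torsion-free, and every nontrivial element of $\pi_1W$ survives in it for some $k$.

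The last statement holds because a nilpotent group with torsion abelianization is a torsion group.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fp}}
Let $H\le G$ be of type $\FP_2(\Q)$. Then $H$ is finitely generated, so it preserves a nonempty connected cocompact subgraph $\Gamma\subseteq X$. The sequence $C_1(\Gamma;\Q)\to C_0(\Gamma;\Q)\to\Q\to0$ is exact, and the chain modules are finitely generated and projective over $\Q H$. By Schanuel's lemma, the module $H_1(\Gamma;\Q)$ is generated by finitely many closed paths. Attach a free $H$-orbit of discs along the translates of each of these paths. The result is a connected $H$-complex $Y$ with $H_1(Y;\Q)=0$.

Since $X$ is simply connected, the inclusion of $\Gamma$ extends to a continuous $H$-map $f\colon Y\to X$. Its image lies in a connected $H$-cocompact subcomplex $W$. By Lemma~\ref{lem:nil}, the map $\pi_1Y\to\pi_1W$ is trivial. So $f$ lifts to a map $\tilde f\colon Y\to\widetilde W$ into the universal cover.

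Let $\widetilde H$ be the group of pairs $(h,\tilde h)$, where $h\in H$ and $\tilde h$ is a lift to $\widetilde W$ of the action of $h$ on $W$. It acts properly and cocompactly on $\widetilde W$, so it is finitely presented \cite[I.8.11]{BH}. Each $h\in H$ has a unique lift $\tilde h$ satisfying $\tilde h\circ\tilde f=\tilde f\circ h$. By uniqueness, these lifts define a homomorphic section of $\widetilde H\to H$. Thus $H$ is a retract of a finitely presented group, and so is finitely presented. \qed

\subsection{Proof of Theorem~\ref{thm:coherent}}
Assume now that $X$ also has nonpositive sectional curvature.

Suppose that $G_0\le G$ is torsion-free and of finite index. It acts freely, and $G_0\backslash X$ has nonpositive immersions by Lemma~\ref{lem:npi}. By Corollary~\ref{cor:npi}, $G_0$ is coherent, and hence so is $G$.

The other case follows from Theorem~\ref{thm:fp} and the next proposition. Its proof adapts the dimension count of \cite{JL} to proper actions.

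\begin{prop}
If $G$ has a rank gap, then each finitely generated subgroup $H$ is of type $\FP_2(\Q)$.
\end{prop}
\begin{proof}
Let $\varepsilon>0$ be a lower bound for the ranks of nonzero elements of $\Q G$. Ranks are preserved by induction from subgroups, so the same bound holds over $H$. Let $\Gamma\subseteq X$ be a nonempty connected $H$-cocompact subgraph with $g$ orbits of edges. Each closed path $\gamma$ in $\Gamma$ bounds a unique rational $2$-chain $c(\gamma)$. We claim that these chains together involve only finitely many $H$-orbits of $2$-cells.

If not, then for every $k$ there are closed paths $\gamma_1,\dots,\gamma_k$ and $2$-cells $\sigma_1,\dots,\sigma_k$ such that $c(\gamma_i)$ involves the orbit $H\sigma_i$, but not $H\sigma_j$ for $j>i$. For each $i$, attach to $\Gamma$ a free $H$-orbit of copies of a disc diagram $D_i\to X$ for $\gamma_i$. By equivariant folding \cite[Lem.~6.4]{MW}, the resulting map to $X$ factors as a surjective and $\pi_1$-surjective $H$-map onto a complex $Y$, followed by an equivariant immersion $Y\to X$. So $Y$ is connected, proper and cocompact, it contains $\Gamma$, and $\pi_1\Gamma\to\pi_1Y$ is onto.

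Surjectivity on first homology gives $b_1^{(2)}(H,Y)\le b_1^{(2)}(H,\Gamma)\le g$ by \cite[Cor.~5.5]{MW}. Lemma~\ref{lem:npi} gives $\chi(H,Y)\le1$. Hence $b_2^{(2)}(H,Y)\le1+g$. The space $V$ of square-summable $2$-chains of $Y$ with boundary in $\Gamma$ therefore has von Neumann dimension at most $1+2g$.

The diagrams $D_i$ define elements of $V$ that map to the chains $c(\gamma_i)$. Consider the resulting composition
\[
\ell^2(H)^k\longrightarrow V\longrightarrow\bigoplus_{j=1}^k\ell^2(H\sigma_j)\hookrightarrow\ell^2(H)^k.
\]
It is given by a triangular matrix over $\Q H$ with nonzero diagonal entries, so its rank is at least $k\varepsilon$. Thus $k\varepsilon\le1+2g$, which is false for large $k$. This proves the claim.

Now use rational coefficients, and let $P\subseteq C_2(X)$ be the submodule of chains with boundary in $\Gamma$. Then $P\cong H_1(\Gamma)$. The quotient $C_2(X)/P$ is isomorphic to the kernel of $C_1(X,\Gamma)\to C_0(X,\Gamma)$. This map is a surjection of projective $\Q H$-modules, so its kernel is projective, and $P$ is a direct summand of $C_2(X)$. By the claim, $P$ lies in a finitely generated submodule. It is the image of that submodule under the projection to $P$, so it is finitely generated. Hence $H$ is of type $\FP_2(\Q)$.
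\end{proof}

\end{document}
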